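\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\h}{\mathbf h}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\HD}{\operatorname{HD}}

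\title[Exact counts of ideals]{Strength, small subalgebras, and exact counts of ideals in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ananyan and Hochster proved that boundedly many forms of bounded degree lie in a subalgebra generated by boundedly many strong forms. They deduced bounds, independent of the number $N$ of variables, for the invariants of the ideal that the forms generate. We show that the same principle yields exact formulas. For every Betti table, the number of homogeneous ideals of $\F_q[x_1,\ldots,x_N]$ with that table is a finite sum $\sum_j a_j(q)q^{h_j(N)}$, where the $h_j$ are polynomials that do not depend on $q$. The formula holds for every $q$ and every $N\geq0$. The same is true of the number of forms of given degree and strength, and of the number of projective varieties of given codimension and degree. The latter extends the count of irreducible hypersurfaces, which goes back to Carlitz, to all codimensions. Over $\C$ we obtain formulas of the same shape for the Hodge--Deligne polynomials of Betti strata and of Chow varieties.
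\end{abstract}

\subjclass[2020]{Primary 13D02, 13F20; Secondary 11T06, 14C05, 14G15}
\keywords{polynomial ring, strength, small subalgebra, Betti table, finite field, Chow variety}

\maketitle

\section{Introduction}\label{intro}

In this paper $K$ is a finite field of characteristic $p$ with $q$ elements. We study homogeneous ideals of $K[x_1,\ldots,x_N]$ whose complexity is fixed while $N$ is arbitrary. The basic finiteness theorem for such ideals contains Stillman's conjecture.

\begin{theorem}[{Ananyan--Hochster \cite[Theorem D]{AH1}}]\label{AH}
For all $n$ and $d$ there is an integer $C=C(n,d)$ with the following property. Let $I$ be generated by at most $n$ forms of degree at most $d$, in any number of variables, over any algebraically closed field.
\begin{enumerate}[(a)]
\item The length, the ranks and the twists of the minimal free resolution of $I$ are at most $C$.
\item $I$ has at most $C$ associated primes, and each is generated by at most $C$ forms of degree at most $C$.
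\end{enumerate}
\end{theorem}

The proof places the generators of $I$ in a small subalgebra, generated by forms so strong that they behave like indeterminates. In \cite{AH2} the same authors made the required strength explicit in degrees at most $4$, with a restriction on the characteristic in degree $4$. Other proofs of Stillman's conjecture are in \cite{ESS1, DLL}, and later quantitative work includes \cite{KLP, La, CLM, MW}. The loci on which the invariants are constant have been studied in \cite{ESS2, BDES}. In particular, by \cite{BDES}, in characteristic $0$ their dimensions are eventually polynomial in $N$.

These results say that only finitely many things can happen. We ask exactly how often each of them happens.

For hypersurfaces the answer follows from unique factorization. The number of irreducible forms of a given degree is a polynomial in the quantities $q^{\binom{N+i-1}{i}}$; see \cite{Car, GVZ}. Hyde \cite{Hy} observed that such counts converge $q$-adically as $N\to\infty$, and Chen \cite{Ch} proved a corresponding stability theorem in cohomology. Varieties of fixed \emph{dimension} and degree span a linear space of bounded dimension, so their number is a polynomial in $q^N$; estimates for curves are in \cite{CGM}. In fixed \emph{codimension} at least $2$ neither argument applies. The Euler characteristics of Chow varieties are known \cite{LY}, but we know of no earlier exact description of their point counts as functions of $N$.

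\begin{definition}\label{exppol}
For $\ep\in\Z^d$ put $\langle\ep,N\rangle=\sum_{i=1}^d\ep_i\binom{N+i-1}{i}$. A function $f(q,N)$ of a prime power $q$ and an integer $N\geq0$ is an \emph{exponential polynomial} if there are an integer $d$, a finite set $E\subseteq\Z^d$, and rational numbers $a_\ep(q)$ such that
\[
f(q,N)=\sum_{\ep\in E}a_\ep(q)\,q^{\langle\ep,N\rangle}\qquad\text{for all $q$ and all $N\geq0$.}
\]
\end{definition}

Thus $f(q,N)$ is a Laurent polynomial in the numbers $X_i=q^{\binom{N+i-1}{i}}$ of forms of degree $i$. The set $E$ does not depend on $q$, and no values of $N$ are excluded.

We can now state the main results. An ideal is \emph{geometrically prime} if its extension to the algebraic closure $\overline K$ is prime.

\begin{theorem}\label{mainB}
Let $\beta$ be a graded Betti table. The number of homogeneous ideals $I$ of $R=\F_q[x_1,\ldots,x_N]$ such that $R/I$ has Betti table $\beta$ is an exponential polynomial. So is the number of these ideals that are geometrically prime. So is the number of lists of forms of prescribed degrees that generate an ideal with table $\beta$.
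\end{theorem}

By Theorem~\ref{AH}, lists of prescribed degrees give only finitely many tables. Hence one may prescribe the projective dimension, the regularity, the height or the multiplicity in place of the table.

\begin{theorem}\label{mainV}
Fix $c,e\geq1$. The number of geometrically prime homogeneous ideals of $\F_q[x_1,\ldots,x_N]$ of height $c$ and multiplicity $e$ is an exponential polynomial. So is the number of effective cycles of codimension $c$ and degree $e$ that are rational over $\F_q$.
\end{theorem}

Here a cycle is a formal sum of homogeneous primes of height $c$ over $\overline K$. For $N>c$ the theorem counts subvarieties and cycles of $\PP^{N-1}$.

\begin{theorem}\label{mainS}
Let $\Psi(F,Y)=0$ be a finite system of weighted homogeneous equations with integer coefficients, where $F$ and $Y$ are lists of forms of prescribed positive degrees. The number of solutions $(F,Y)$ in $\F_q[x_1,\ldots,x_N]$ is an exponential polynomial, and so is the number of $F$ for which a solution $Y$ exists. In particular, the number of forms of given degree and given strength over $\F_q$ is an exponential polynomial.
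\end{theorem}

Write $\HD(Z;u,v)$ for the Hodge--Deligne polynomial of a complex variety or constructible set $Z$.

\begin{theorem}\label{mainH}
Let $Z_N$ be the space of homogeneous ideals of $\C[x_1,\ldots,x_N]$ with a fixed Betti table, or let $Z_N$, for $N>c$, be the Chow variety of cycles of fixed codimension $c$ and degree $e$ in $\PP^{N-1}_\C$. Then there are a finite set $E$ and elements $b_\ep\in\Q(u,v)$ such that, for all these $N$,
\[
\HD(Z_N;u,v)=\sum_{\ep\in E}b_\ep(u,v)\,(uv)^{\langle\ep,N\rangle}.
\]
\end{theorem}

All four theorems are deduced in \S\ref{apps} from one counting theorem, Theorem~\ref{count}, which applies to every property that is unchanged when indeterminates are replaced by sufficiently strong forms. The main obstacle is that small subalgebras are far from unique, so that a count of subalgebras does not give a count of forms. We overcome it by showing that the number of \emph{smallest} presentations of a list is a constant times a monomial in the $X_i$.

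\begin{example}\label{ex}
A subvariety of codimension $2$ and degree $2$ is a quadric in a unique hyperplane. Discarding the quadrics that split over $\overline K$ leaves
\[
\frac{X_1-1}{q-1}\left(\frac{X_2X_1^{-1}-1}{q-1}-\frac12\Bigl(\frac{q^{-1}X_1-1}{q-1}\Bigr)^2-\frac{q^{-2}X_1^2-1}{2(q^2-1)}\right).
\]
This vanishes for $N\leq3$ and equals $(q^3+q^2+q+1)(q^5-q^2)$ for $N=4$. Note that a negative power of $X_1$ occurs.
\end{example}

We do not improve any Stillman bound, and the conjectures on rates of growth in \cite[\S11]{AH2} are not addressed. The sets $E$ come from a recursion like the one that produces small subalgebras. We prove that the formulas exist, but we do not compute them.

\section{Deriving Hodge--Deligne formulas from point counts}\label{hodge}

We use the following case of a theorem of Katz \cite[Theorem 6.1.2]{Ka}. If two separated schemes of finite type over $\Z$ have the same number of points over every finite field, then their complex fibers have the same Hodge--Deligne polynomial. The next result explains why we insist that $E$ be independent of $q$.

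\begin{proposition}\label{katz}
Let $\cZ_0,\cZ_1,\ldots$ be separated schemes of finite type over $\Z$ such that $|\cZ_N(\F_q)|$ is an exponential polynomial with exponent set $E$. Then there are $b_\ep\in\Q(u,v)$ with $\HD(\cZ_{N,\C})=\sum_{\ep\in E}b_\ep\,(uv)^{\langle\ep,N\rangle}$ for all $N\geq0$.
\end{proposition}

\begin{proof}
Let $\mathbf v_N=(T^{\langle\ep,N\rangle})_{\ep\in E}\in\Q(T)^E$. Suppose that $\sum_Nr_N(T)\mathbf v_N=0$ is a finite relation with $r_N\in\Z[T]$. Then $\sum_Nr_N(q)|\cZ_N(\F_q)|=0$ for every $q$. After the terms with negative coefficients are moved to the other side, this says that two disjoint unions of schemes $\mathbb A^j\times\cZ_N$ have the same point counts. Katz's theorem gives $\sum_Nr_N(uv)\HD(\cZ_{N,\C})=0$.

Hence $\mathbf v_N\mapsto\HD(\cZ_{N,\C})$ extends to a $\Q(T)$-linear map $\Q(T)^E\to\Q(u,v)$, where $T$ acts on the target as $uv$. Let the $b_\ep$ be the images of the standard basis vectors.
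\end{proof}

\section{Basic results on strength over a finite field}\label{basic}

\begin{discussion}\label{conv}
A \emph{weighted polynomial ring} is a polynomial ring $R$ over $K$ in finitely many variables, possibly none, each of some positive degree. A \emph{list} in $R$ is a finite sequence of forms with assigned positive degrees. Entries may be $0$. The \emph{profile} of a list is $\m=(m_1,m_2,\ldots)$, where $m_i$ is the number of entries of degree $i$, and we put $|\m|=\sum m_i$. We write $\m'\prec\m$ if $m'_i<m_i$ for the largest $i$ at which the two differ. This is a well-ordering.

Following \cite{AH1, AH2}, a form has a \emph{$k$-collapse} if it is a sum of at most $k$ products of two forms of positive degree. A list is \emph{$k$-strong} if no nontrivial $K$-linear combination of entries of one degree has a $k$-collapse. The list of variables of $R$ is $k$-strong for every $k$.

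If $G$ is a list, $K[t]$ denotes the weighted polynomial ring whose variables have the degrees of the entries of $G$. For a form or list $P$ in $K[t]$, we write $P(G)$ for the result of substituting $G$ for $t$. The notation $R[z]$ always means $R[z_1,\ldots,z_r]$ with $r\geq0$ and all $z_j$ of degree $1$. Setting $z=0$ shows that a $k$-strong list in $R$ remains $k$-strong in $R[z]$.

A constant or a finite set is called \emph{uniform} if it depends only on the numerical data named, and not on $K$, on $R$, or on any forms.
\end{discussion}

Strong forms are known to be algebraically independent \cite{AH1, ESS1}. We need a version that is uniform over all finite fields and all weights. The method, expansion about a general point, is that of \cite{KLP} and \cite{PSS}.

\begin{lemma}\label{indep}
Let $D\geq1$ and let $G$ be a $D^2m$-strong list of $m$ forms in $R$. Then $K[t]\to R$, $t\mapsto G$, is injective in degrees at most $D$.
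\end{lemma}

\begin{proof}
Suppose not, and let $Q\neq0$ be a form of least degree with $Q(G)=0$. If all partial derivatives of $Q$ vanished, $Q$ would be a $p$th power, because $K$ is perfect. This contradicts minimality. Choose $j$ with $\partial Q/\partial t_j\neq0$ and with $\ell=\deg t_j$ as large as possible. Then $\ell\leq D$, and the variables of degree greater than $\ell$ occur in $Q$ only through their $p$th powers.

By minimality $(\partial Q/\partial t_j)(G)\neq0$. This polynomial has ordinary degree at most $D$. So it is nonzero at some point $a$ with coordinates in the extension $K'$ of $K$ of degree $D$, since $|K'|>D$. Put $\xi_i=G_i(x+a)-G_i(a)$. The homogeneous components of $\xi_i$ have degrees between $1$ and $\deg G_i$, and the one of degree $\deg G_i$ is $G_i$.

We have $Q(G(a)+\xi)=0$. By the formal implicit function theorem, $\xi_j$ is a power series without constant term in the $\xi_i$ with $i\neq j$ and $\deg G_i\leq\ell$, and the $\xi_i^p$ with $\deg G_i>\ell$. Take components of degree $\ell$. We find that some combination
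\[
G_j-\sum_{i\neq j,\ \deg G_i=\ell}c_iG_i,\qquad c_i\in K',
\]
lies in the ideal generated by the components of degree less than $\ell$ of the $\xi_i$. It is therefore a sum of at most $m(\ell-1)$ products $UV$ of forms of positive degree over $K'$.

Let $\omega_1,\ldots,\omega_D$ be a basis of $K'$ over $K$, and let $\pi:K'\to K$ be $K$-linear with $\pi(1)=1$. Apply $\pi$ to all coefficients. If $U=\sum_b\omega_bU_b$ with $U_b\in R$, then $\pi(UV)=\sum_bU_b\,\pi(\omega_bV)$. Hence $G_j-\sum\pi(c_i)G_i$ has a $Dm(\ell-1)$-collapse in $R$, a contradiction.
\end{proof}

\begin{definition}\label{pres}
Let $G$ and $Y$ be lists in $R$. A \emph{presentation of $Y$ over $G$ with profile $\h$} is a pair $(P,H)$ such that $Y=P(G,H)$. Here $H$ is a list in $R$ of profile $\h$, arranged by increasing degree, and $P$ is a list in $K[t,w]$ with the degrees of $Y$, where the variables $w$ have the degrees of $H$.

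If $h_\ell>0$, let $\h[\ell,k]$ be obtained from $\h$ by lowering $h_\ell$ by $1$ and raising each of $h_1,\ldots,h_{\ell-1}$ by $2k$. Let $s$ be a function from the profiles $\h\preceq\n$ to the nonnegative integers. We write $\cM(\n,s)$ for the smallest set that contains $\n$ and is closed under all the operations $\h\mapsto\h[\ell,s(\h)]$. Each operation lowers the profile, and only finitely many apply to a given $\h$. So $\cM(\n,s)$ is finite by K\"onig's lemma.
\end{definition}

The next lemma is the construction of small subalgebras from \cite{AH1} and \cite[\S2]{AH2}. We arrange it so that the conclusion holds for \emph{every} presentation of least profile.

\begin{lemma}\label{least}
Let $Y$ have profile $\n$, and let $G$ be $s(\h')$-strong for all $\h'\in\cM(\n,s)$. Let $\h$ be the least element of $\cM(\n,s)$ that is the profile of a presentation of $Y$ over $G$. Then $(G,H)$ is $s(\h)$-strong for every presentation $(P,H)$ of $Y$ over $G$ with profile $\h$.
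\end{lemma}

\begin{proof}
The profile $\h$ exists, because $Y$ itself gives a presentation with profile $\n$. Suppose that a nontrivial combination of the entries of $(G,H)$ of degree $\ell$ has an $s(\h)$-collapse. It involves an entry of $H$, since $G$ is $s(\h)$-strong. Replace that entry by the factors in the collapse, and add zero entries as needed. This gives a presentation with profile $\h[\ell,s(\h)]\prec\h$, a contradiction.
\end{proof}

\begin{corollary}\label{lift}
Given $\m$, $b$ and $D$, there is a uniform $k$ with the following property. If $G$ is a $k$-strong list of profile $\m$ in $R$, then any $b$ forms of $R$ of degree at most $D$ lie in the image of a graded homomorphism $K[t,w]\to R$ that sends $t$ to $G$ and is injective in degrees at most $D$.
\end{corollary}

\begin{proof}
Only finitely many profiles $\n$ are possible for the $b$ forms. Apply Lemma~\ref{least} with $s(\h)=D^2|\m+\h|$, and then Lemma~\ref{indep}.
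\end{proof}

For $L\in\Q[X_1^{\pm1},\ldots,X_d^{\pm1}]$ we write $L(R)=L(|R_1|,\ldots,|R_d|)$. The \emph{support} of $L$ is the set of exponent vectors that occur in it. A \emph{term} is a nonzero rational multiple of a Laurent monomial.

\begin{lemma}\label{laurent}
Fix $R$ and $L$.
\begin{enumerate}[(a)]
\item If $L(R[z])=0$ for all $r$, then $L=0$.
\item If there is a rational $a\neq0$ with $L(R[z])\in a\,p^{\Z}$ for all $r$, then $L$ is a term.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimension of $R[z]_i$ is a polynomial in $r$ of degree exactly $i$. So $X^\ep$ takes the value $q^{g_\ep(r)}$ at $R[z]$, where the $g_\ep$ are polynomials, and $g_\ep-g_{\ep'}\to\pm\infty$ whenever $\ep\neq\ep'$.

Let $L\neq0$, and let $\ep$ and $\ep'$ be the elements of its support for which $g$ is eventually largest and smallest. As $r\to\infty$, the absolute value $|L(R[z])|$ is asymptotic to a positive constant times $q^{g_\ep(r)}$. This proves (a). The $p$-adic absolute value $|L(R[z])|_p$ is eventually a positive constant times $q^{-g_{\ep'}(r)}$. In (b) the product of the two absolute values is constant, which forces $\ep=\ep'$.
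\end{proof}

\section{Stable invariants and their counting polynomials}\label{stable}

\begin{definition}\label{defst}
Fix $K$ and a sequence of degrees. An \emph{invariant} $\iota$ assigns a value to each list with those degrees in each weighted polynomial ring over $K$. A \emph{precision} is a function $\kappa$ from profiles to the nonnegative integers. We call $\iota$ \emph{$\kappa$-stable} if
\[
\iota\bigl(P(G)\bigr)=\iota(P)
\]
whenever $G$ is a $\kappa(\m)$-strong list of profile $\m$ and $P$ is a list in $K[t]$ with the given degrees. A class of lists is $\kappa$-stable if its indicator function is.
\end{definition}

\begin{proposition}\label{obvious}
\hfill
\begin{enumerate}[(a)]
\item Any function of finitely many stable invariants is stable, with the maximum of their precisions.
\item If $\iota$ is $\kappa$-stable and $\Psi$ is a list of weighted homogeneous polynomials with the appropriate degrees, then $F\mapsto\iota(\Psi(F))$ is $\kappa$-stable.
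\item A stable invariant takes only finitely many values.
\item Let $\Psi$ be a list of weighted homogeneous polynomials of degree at most $D$. The class defined by $\Psi(F)=0$ is stable with precision $D^2|\m|$. The class of those $F$ for which $\Psi(F,Y)=0$ has a solution $Y$ is stable, with a precision that depends only on the degrees involved.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (a) and (b) follow from the definition. For (c), apply Lemma~\ref{least} with $G$ empty and $s=\kappa$. It shows that every value of $\iota$ is taken at a list in one of finitely many rings $K[w]$. There are finitely many such lists because $K$ is finite.

The first assertion of (d) is Lemma~\ref{indep}. For the second, a solution for $P$ in $K[t]$ gives one for $P(G)$ by substitution. Conversely, let $Y$ be a solution for $P(G)$, with $G$ sufficiently strong. By Corollary~\ref{lift} it lifts to a solution for $P$ in some $K[t,w]$, and we may then set $w=0$.
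\end{proof}

The following is the central result of the paper.

\begin{theorem}\label{count}
Let $\kappa$ be a precision, let $\m$ and $\n$ be profiles, and let $d$ bound the degrees that occur in $\n$. There are a uniform integer $k$ and a uniform finite set $E\subseteq\Z^d$ with the following property. Let $\cS$ be a $\kappa$-stable class of lists $(G,Y)$, where $G$ has profile $\m$ and $Y$ has profile $\n$. Then there is a Laurent polynomial $L$ over $\Q$, with support in $E$, such that
\[
\bigl|\{Y\text{ in }R:(G,Y)\in\cS\}\bigr|=L(R)
\]
for every weighted polynomial ring $R$ and every $k$-strong list $G$ in $R$.
\end{theorem}

The applications use only the case where $G$ is empty. The induction needs the general case, together with the next consequence, in which the parameters need not be strong.

\begin{proposition}\label{fiber}
Suppose that Theorem~\ref{count} holds for $\n$, for all $\kappa$ and $\m$. Let $\cS$ be a $\kappa$-stable class of lists $(F,Y)$, where $Y$ has profile $\n$. For every list $F$ in every $R$ there is a unique Laurent polynomial $L_F$ such that
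\[
\bigl|\{Y\text{ in }R[z]:(F,Y)\in\cS\}\bigr|=L_F(R[z])\qquad\text{for all }r\geq0.
\]
The invariant $F\mapsto L_F$ is stable with a uniform precision, and the supports of all the $L_F$ lie in a uniform finite set.
\end{proposition}

\begin{proof}
Uniqueness is Lemma~\ref{laurent}(a). Let $k(\m)$ and $E(\m)$ be given by Theorem~\ref{count} for $\kappa$, $\m$, $\n$. Let $P$ be a list in $K[t]$ with the degrees of $F$, where $t$ has profile $\m$. The class of those $(G,Y)$ with $(P(G),Y)\in\cS$ is $\kappa$-stable. Let $L$ be the polynomial that the theorem attaches to it.

If $G$ is $k(\m)$-strong in $R$, then it is so in each $R[z]$. Hence $L_{P(G)}$ exists and equals $L$. The case $G=t$ gives $L_P=L$ as well. By Lemma~\ref{least}, every $F$ is of the form $P(G)$ with $G$ a $k(\m)$-strong list whose profile $\m$ lies in a uniform finite set. So $L_F$ always exists, it is stable with precision $\m\mapsto k(\m)$, and its support lies in a finite union of sets $E(\m)$.
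\end{proof}

\section{Counting the smallest presentations}\label{proofsec}

\subsection*{Overview of the argument}
If $(G,Y)$ is strong, its membership in $\cS$ is decided once and for all. Every other $Y$ can be written as $P(G,H)$ with $H$ of smaller profile, and the pairs $(P,H)$ can be counted by induction. We must then divide by the number of presentations of $Y$. This number grows with the ring. For example,
\[
xQ+yQ'=x(Q+\lambda y)+y(Q'-\lambda x)
\]
for every linear form $\lambda$, where $Q$ and $Q'$ are quadrics. The number of presentations is itself a Laurent polynomial, again by induction, so it can be computed in a model in which the entries of $G$ and $H$ are indeterminates. In the model, the smallest presentations form a $p$-group, up to a fixed finite group of coordinate changes. This forces the polynomial to be a term. A term can be inverted without leaving the Laurent polynomials, and it vanishes at no ring.

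\begin{proof}[Proof of Theorem~\ref{count}]
We use induction on $\n$, for all $\kappa$ and $\m$ at once. Suppose that $\n=0$ and $G$ is $\kappa(\m)$-strong. Then the count is $1$ or $0$ according as the list of variables $t$ belongs to $\cS$ or not. Now let $\n\neq0$.

The number of all lists $Y$ is $X^{\n}(R)$, and the complement of $\cS$ is $\kappa$-stable. We may therefore assume that a list $(G,Y)$ consisting of the variables of a weighted polynomial ring does not belong to $\cS$. Consequently
\begin{equation}\label{notstrong}
\text{no $\kappa(\m+\n)$-strong list belongs to $\cS$.}
\end{equation}

\smallskip
\emph{Step 1: the number of presentations.}
Let $\h\prec\n$. For each of the finitely many lists $P$ in $K[t,w]$ with the degrees of $Y$, the equation $Y=P(G,H)$ defines a class of lists $(G,Y,H)$. By Proposition~\ref{obvious}(d) it is stable, with a precision independent of $P$ and $K$. Apply Proposition~\ref{fiber} to count the lists $H$, and add the results over all $P$. We obtain a Laurent polynomial $\nu_\h(G,Y)$ whose value at each $R[z]$ is the number of presentations of $Y$ over $G$ in $R[z]$ with profile $\h$.

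The invariant $\nu_\h$ is defined on all lists $(G,Y)$. It is stable with a uniform precision $\kappa_\h$, and its supports lie in a uniform finite set $E_\h$. A presentation in $R[z]$ gives one in $R$ on setting $z=0$. By Lemma~\ref{laurent}(a),
\begin{equation}\label{exists}
Y\text{ has a presentation over $G$ with profile }\h\iff\nu_\h(G,Y)\neq0.
\end{equation}

Define
\[
s(\n)=\kappa(\m+\n),\qquad s(\h)=\max\{\kappa_\h(\m+\h),\,|\m+\h|\}\quad\text{for }\h\prec\n.
\]
Put $\cM=\cM(\n,s)$ and $k_0=\max_{\h\in\cM}s(\h)$. Both are uniform. Let $\h(G,Y)$ be the least element of $\cM$ that is the profile of a presentation of $Y$ over $G$. By \eqref{exists} it is a function of the $\nu_\h$ with $\h\in\cM-\{\n\}$, and so it is stable with a uniform precision.

Suppose that $G$ is $k_0$-strong and $(G,Y)\in\cS$. Then $\h(G,Y)\neq\n$, by Lemma~\ref{least} and \eqref{notstrong}.

\smallskip
\emph{Step 2: if $G$ is $k_0$-strong and $\h=\h(G,Y)\prec\n$, then $\nu_\h(G,Y)$ is a term.}
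Choose a presentation $Y=P(G,H)$ with profile $\h$. By Lemma~\ref{least} the list $(G,H)$ is $\kappa_\h(\m+\h)$-strong. Hence $\nu_\h(G,Y)=\nu_\h(t,P)$, where $(t,P)$ is regarded as a list in $A=K[t,w]$. The value of this polynomial at $B=A[z]$ is the number of pairs $(P',H')$, with $P'$ a list in $A$ and $H'$ a list of profile $\h$ in $B$, such that
\[
P'(t,H')=P.
\]

Take such a pair, and let $Q$ be the list in $A$ obtained from $H'$ by setting $z=0$. Then $P'(t,Q)=P$, and so $\bigl(P',Q(G,H)\bigr)$ is a presentation of $Y$ over $G$ with profile $\h$. By Lemma~\ref{least}, the list $\bigl(G,Q(G,H)\bigr)$ is $|\m+\h|$-strong.

Every form in $A_+^2$ has an $|\m+\h|$-collapse, because $A$ has $|\m+\h|$ variables, and so does its image in $R$. It follows that the entries of $(t,Q)$ are linearly independent modulo $A_+^2$. They therefore generate $A$. Thus $w\mapsto Q$ belongs to the finite group $\Delta$ of graded $K[t]$-automorphisms of $A$.

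Conversely, let $w\mapsto Q$ be any element of $\Delta$, with inverse $w\mapsto Q^*$. Then
\[
(P',H')\longmapsto\bigl(P'(t,Q),\,Q^*(t,H')\bigr)
\]
is a bijection from the pairs with $H'\equiv Q$ modulo $(z)$ to the pairs with $H'\equiv w$ modulo $(z)$. For a pair of the latter kind, setting $z=0$ gives $P'=P$. These pairs therefore correspond to the elements of
\[
\Gamma=\{\text{graded $K[t,z]$-algebra maps }\gamma:B\to B\ :\ \gamma\equiv\mathrm{id}\bmod(z),\ \gamma(P)=P\}.
\]
The finite set $\Gamma$ is closed under composition. Each $\gamma\in\Gamma$ induces the identity on every $(z)^j/(z)^{j+1}$. So it acts unipotently on each graded piece of $B$, and it is an automorphism whose order is a power of $p$. Hence $\Gamma$ is a $p$-group.

We have shown that the value of $\nu_\h(t,P)$ at $A[z]$ is $|\Delta|\,|\Gamma|\in|\Delta|\,p^\Z$ for every $r$. By Lemma~\ref{laurent}(b), it is a term.

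\smallskip
\emph{Step 3: double counting.}
Let $\h\in\cM-\{\n\}$, and let $\nu$ be a term that occurs as a value of $\nu_\h$. By Proposition~\ref{obvious}(c) there are finitely many such pairs $(\h,\nu)$. Let $\cS_{\h,\nu}$ be the class of those $(G,Y)\in\cS$ with $\h(G,Y)=\h$ and $\nu_\h(G,Y)=\nu$. It is stable with a uniform precision that does not depend on $\nu$. Counting triples $(Y,P,H)$ in two ways gives
\[
\nu(R)\cdot\bigl|\{Y:(G,Y)\in\cS_{\h,\nu}\}\bigr|=\sum_P\bigl|\{H:(G,P(G,H))\in\cS_{\h,\nu}\}\bigr|.
\]
By Proposition~\ref{obvious}(b), the classes of lists $(G,H)$ on the right are stable with the same precision. Since $\h\prec\n$, the induction hypothesis applies to them. It gives a uniform $k_\h$ and a uniform finite set $E'_\h$ such that, for every $k_\h$-strong $G$, the right side equals $M_{\h,\nu}(R)$. Here $M_{\h,\nu}$ is a Laurent polynomial with support in $E'_\h$ that does not depend on $R$ or $G$.

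Let $k$ be the maximum of $k_0$ and the $k_\h$, and let $G$ be $k$-strong. By Steps 1 and 2, each $(G,Y)\in\cS$ lies in exactly one class $\cS_{\h,\nu}$. Since $\nu(R)\neq0$ for every $R$, the required polynomial is
\[
L=\sum_{\h,\nu}\nu^{-1}M_{\h,\nu}.
\]
The number of summands may depend on $K$. The support, however, lies in the union of the difference sets $E'_\h-E_\h$, which is uniform. We take $E$ to be this union together with $\n$, to allow for the passage to the complement.
\end{proof}

\section{Betti tables, prime ideals, and cycles}\label{apps}

We first carry Theorem~\ref{AH} over to weighted rings and finite fields.

\begin{lemma}\label{bounds}
For all $n$ and $d$ there is a uniform $D\geq d$ with the following property. Let $I$ be generated by a list $F$ of $n$ forms of degree at most $d$ in a weighted polynomial ring $R$.
\begin{enumerate}[(a)]
\item The ranks and twists in the minimal free resolution of $R/I$ are at most $D$.
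\item If $I$ is not geometrically prime, there are an extension $K'$ of $K$ of degree at most $D$ and forms $f,g$ of degree at most $D$ in $R'=K'\otimes R$ such that $fg\in IR'$ and $f,g\notin IR'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace each variable $x$ by $y^{\deg x}$, with $y$ a new variable of degree $1$, and extend scalars to $\overline K$. This is a graded flat extension, so it preserves Betti numbers. Now use Theorem~\ref{AH}(a).

(b) We may discard the variables of degree greater than $d$. The entries of $F$ have ordinary degree at most $d$. Homogenize them, apply Theorem~\ref{AH}(b) over $\overline K$, and dehomogenize. We find that the extension of $I$ to $\overline K$ has at most $C=C(n,d)$ associated primes, each generated in ordinary degree at most $C$. These primes are homogeneous for the weighted grading, so they are generated by forms of weighted degree at most $Cd$.

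Choose one of them. It strictly contains the extension of $I$. Its Galois orbit has at most $C$ elements, so it is defined over an extension $K'$ of degree at most $C$. Hence there is a form $f\in R'-IR'$ of degree at most $Cd$ that is a zerodivisor modulo $IR'$. By (a), the syzygies of $(F,f)$ are generated in uniformly bounded degree, and so is $IR':f$. Let $g$ be a homogeneous generator of this ideal that is not in $IR'$.
\end{proof}

\begin{proposition}\label{stableex}
For lists $F$ of given degrees, the Betti table of $R/(F)$ is stable with a uniform precision. So is the property that $(F)$ is geometrically prime.
\end{proposition}

\begin{proof}
Let $P$ be a list in $A=K[t]$ and let $F=P(G)$. Let $D$ be as in Lemma~\ref{bounds}; it applies to both $P$ and $F$. We take $G$ strong enough for the applications of Corollary~\ref{lift} below. Each of them involves a uniformly bounded number of forms of uniformly bounded degree.

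Let $\mathbf F$ be the minimal free resolution of $A/(P)$. Consider a homogeneous cycle of $\mathbf F\otimes_AR$ of positive homological degree and of degree at most $D$. By Corollary~\ref{lift} it lifts to a cycle of $\mathbf F\otimes_AA[w]$. This complex is acyclic, so the cycle is a boundary. Thus $\mathbf F\otimes_AR$ is a minimal complex that resolves $R/(F)$ in degrees at most $D$. The two Betti tables therefore agree in degrees at most $D$, and both vanish in higher degrees.

We turn to primality. A form over $K'$ is a $K'$-linear combination of at most $[K':K]$ forms over $K$. So Corollary~\ref{lift} also lifts forms over extensions of degree at most $D$. Put $A'=K'\otimes A$.

Suppose that $f,g\in A'$ are as in Lemma~\ref{bounds}(b) for $P$. An expression of $f(G)$ as an element of $(F)R'$ would lift to $A'[w]$, and setting $w=0$ would give $f\in(P)A'$. The same holds for $g$. Since $f(G)g(G)\in(F)R'$, the ideal $(F)$ is not geometrically prime.

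Conversely, suppose that $f,g\in R'$ are as in Lemma~\ref{bounds}(b) for $F$. Lift $f$, $g$ and an expression of $fg$ as an element of $(F)R'$ to $A'[w]$. The lifts of $f$ and $g$ are not in $(P)A'[w]$, but their product is. So $(P)A'[w]$ is not prime, and neither is $(P)A'$.
\end{proof}

In the proofs that follow we use Theorem~\ref{count} with $G$ empty and $R=\F_q[x_1,\ldots,x_N]$, so that $|R_i|=q^{\binom{N+i-1}{i}}$.

\begin{proof}[Proof of Theorem~\ref{mainS}]
Both classes are stable with a uniform precision, by Proposition~\ref{obvious}(d). A form of degree $d$ has a $k$-collapse if and only if one of finitely many equations $F=\sum_{j=1}^kU_jV_j$ is solvable, one for each choice of degrees. So the last assertion follows from Proposition~\ref{obvious}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
The assertion about lists follows from Proposition~\ref{stableex} and Theorem~\ref{count}, with or without the condition of geometric primality.

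To count ideals, let $b_j=\beta_{1,j}$, and count lists with $b_j$ entries of degree $j$ for every $j$. Such a list generates an ideal with table $\beta$ only if it generates it minimally. A given ideal $I$ with table $\beta$ has exactly
\[
\prod_j|\mathrm{GL}_{b_j}(K)|\cdot q^{\,b_j(\dim I_j-b_j)}
\]
minimal generating lists. Moreover
\[
\dim I_j=\sum_{i\geq1}\sum_{l}(-1)^{i-1}\beta_{i,l}\dim R_{j-l}.
\]
So the number of generating lists is the value at $R$ of a term whose exponent depends only on $\beta$. Divide the count of lists by this term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainV}]
We first bound the Betti tables, as in \cite{CCMPV}. Over $\overline K$, a variety of degree $e$ is an intersection of cones that are hypersurfaces of degree at most $e$. Hence a homogeneous prime of height $c$ and multiplicity $e$ is a minimal prime of an ideal generated by $c$ forms of degree $e$. By Theorem~\ref{AH}(b) and then (a), its Betti table lies in a finite set that depends only on $c$ and $e$. The table determines the height and the multiplicity. So the number $V_e(q,N)$ of primes in question is a finite sum of the functions in Theorem~\ref{mainB}.

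A rational effective cycle is a Frobenius-invariant finite multiset of primes over $\overline K$. The number of these of degree $e$ is the coefficient of $T^e$ in
\[
\exp\Bigl(\sum_{j,i\geq1}V_j(q^i,N)\,\frac{T^{ij}}{i}\Bigr).
\]
It is a polynomial over $\Q$ in the $V_j(q^i,N)$ with $ij\leq e$. Exponential polynomials form a $\Q$-algebra that is closed under $f(q,N)\mapsto f(q^i,N)$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainH}]
An ideal with table $\beta$ is determined by its components in degrees up to the largest degree of a generator, and $\beta$ and $N$ determine their dimensions. So these ideals are the points of a subset of a product of Grassmannians over $\Z$. The subset is constructible by generic freeness. Its geometrically prime locus is constructible by \cite[9.7.7]{EGA}. Replace each of these sets by a disjoint union of reduced locally closed pieces. The assertion for Betti tables now follows from Theorem~\ref{mainB} and Proposition~\ref{katz}.

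Let $\mathcal V_{j,N}$ be the disjoint union of the prime loci for the tables of height $c$ and multiplicity $j$, and put
\[
\cZ_N=\coprod_{n_1+2n_2+\cdots+en_e=e}\ \prod_{j=1}^e\operatorname{Sym}^{n_j}\mathcal V_{j,N}.
\]
The points of $\cZ_N$ over $\F_q$ are the cycles counted in Theorem~\ref{mainV}, so Proposition~\ref{katz} applies. For $N>c$, addition of cycles is a constructible bijection from $\cZ_{N,\C}$ to the Chow variety. In characteristic $0$ such a bijection is a piecewise isomorphism, and so it preserves the Hodge--Deligne polynomial.
\end{proof}

\begin{remark}
For fixed $q$, each of the counts above converges $p$-adically to $a_0(q)$ as $N\to\infty$. Indeed, if some exponent with nonzero coefficient tended to $-\infty$, the least such exponent would eventually make the count a non-integer. This extends the convergence observed in \cite{Hy} to every codimension and every Betti table.
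\end{remark}

\begin{remark}
Some hypothesis such as stability is needed. For odd $q$, the proportion of quadratic forms in $N$ variables that are nondegenerate is $\rho_N=\prod_{i=1}^{\lceil N/2\rceil}(1-q^{1-2i})$. The difference $\rho_{N+1}-\rho_N$ vanishes exactly when $N$ is odd. A finite sum of powers of $q$ with polynomial exponents and constant coefficients cannot behave in this way. So the number of smooth quadrics is not an exponential polynomial.
\end{remark}

\section{Questions and conjectures}\label{questions}

In Step 2 of the proof of Theorem~\ref{count}, the presentations are counted by groups built from general linear and unipotent groups. This suggests that the formulas hold before one passes to point counts.

\begin{conjecture}
Theorem~\ref{mainH} holds for the classes of the $Z_N$ in the Grothendieck ring of complex varieties, after $\mathbb L=[\mathbb A^1]$ and all $\mathbb L^i-1$ are inverted, with $\mathbb L$ in place of $uv$.
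\end{conjecture}

\begin{question}
How large must the exponent vectors in Theorem~\ref{mainB} be, for ideals generated by $n$ forms of degree at most $d$? How does their size compare with the best bound for small subalgebras, which is discussed in \cite[\S11]{AH2}?
\end{question}

\begin{question}
Does Theorem~\ref{count} have an analogue for constructible subsets of an arbitrary polynomial functor, in the sense of \cite{BDES}?
\end{question}

\begin{question}
The formulas make sense for negative $N$. Do their values count anything? For hypersurfaces, \cite{Hy} proves a reciprocity law for the constant coefficient $a_0(q)$. We do not know whether there is one in higher codimension.
\end{question}

\end{document}
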